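\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\So}{\mathcal S}
\newcommand{\Cp}{\mathcal C_+}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\Lham}{\mathcal L_{\mathrm{ham}}}
\newcommand{\LFD}{\mathcal L_{\mathrm{FD}}}
\newcommand{\Cc}{C_c^\infty(\R^{2d})}
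\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Dom}{D}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\title{Reversible reduction and ratio limits for underdamped Langevin
dynamics in an arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We describe the large-time behaviour of the underdamped Langevin semigroup
$P_t$, with friction $\gamma$, in a smooth potential on which nothing else is
assumed. There is a canonical selfadjoint operator $H$, acting on functions
of the position, whose semigroup approximates $P_t$ in operator norm up to
$C(\gamma t)^{-1/2}$, and the position marginal up to $C(\gamma t)^{-1}$.
The transition operators of the positions sampled at a lag $\tau$ are within
$C(\gamma\tau)^{-1}$ of those of a reversible Markov chain, uniformly in
time. The constant $C$ is absolute and the three exponents are optimal. We
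also prove a strong ratio limit theorem: whenever the dynamics is recurrent,
its rescaled law converges locally to the Gibbs measure, even if that
measure is infinite. This covers every potential bounded from below in
dimensions one and two.
\end{abstract}

\noindent\textbf{Keywords:} underdamped Langevin dynamics, kinetic
Fokker--Planck equation, diffusion approximation, strong ratio limit
property, infinite Gibbs measure, Schur complement

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 35Q84,
47D06; Secondary 35B40, 47B50, 60J60, 82C31.

\tableofcontents

\section{Introduction}

\subsection{The equation and its functional setting}

Fix a dimension $d\ge1$, a friction $\gamma>0$, a temperature $\sigma>0$ and
a real potential $L\in C^\infty(\R^d)$. We consider the dynamics
\begin{equation}\label{eq:SDE}
 \dd X_t=V_t\dd t,\qquad
 \dd V_t=-\nabla L(X_t)\dd t-\gamma V_t\dd t+\sqrt{2\gamma\sigma}\dd W_t .
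\end{equation}
Its Gibbs measure $\mu$, which may have infinite mass, and the position
marginal $\mu_0$ are
\[
 \dd\mu_0=e^{-L(x)/\sigma}\dd x,\qquad
 \dd\mu=(2\pi\sigma)^{-d/2}e^{-|v|^2/(2\sigma)}\dd v\dd\mu_0 .
\]
Densities relative to $\mu$ evolve by $\partial_th=\A h$, where
\[
 \A=-\Lham+\gamma\LFD,\qquad
 \Lham=v\cdot\nabla_x-\nabla L\cdot\nabla_v,\qquad
 \LFD=\sigma\Delta_v-v\cdot\nabla_v .
\]
The closure of $\A$ on $\Cc$ generates a contraction semigroup $P_t$ on the
complex space $L^2(\mu)$. Our statements concern this semigroup. When $L$ is
bounded from below, $P_th_0$ is the density of $(X_t,V_t)$ for the initial
density $h_0$; see \cite{CG} and \cite[Section~1.2]{Sun}.

Sun \cite{Sun} recently proved that $\nm{\A^mP_t}\le C_mt^{-m}$ for large
$t$, with a corresponding gradient estimate, provided that
\begin{equation}\label{eq:WH}
 \int\nm{\nabla^2L}_{\rm op}^2|g|^2\dd\mu_0
 \le C_L\int\big(|g|^2+|\nabla g|^2\big)\dd\mu_0,
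 \qquad g\in C_c^\infty(\R^d).
\end{equation}
These are the rates obtained in \cite{FSW} for the overdamped dynamics,
which is reversible. As is pointed out in \cite{Sun}, they leave the
behaviour of the solution itself undetermined.

Two questions therefore arise. Does the underdamped dynamics actually become
a reversible evolution at large times? And if $\mu$ is infinite, so that the
mass escapes, what is the shape of the part which remains in a bounded
region? We answer the first question for every smooth potential, and the
second for every smooth potential for which the dynamics is recurrent.

\subsection{Main results}

Let $\Pi$ be the Gaussian average in $v$. It is the orthogonal projection of
$L^2(\mu)$ onto the subspace $L^2(\mu_0)$ of functions of $x$. Put
\[
 Q=I-\Pi,\qquad K_t=\Pi P_t|_{L^2(\mu_0)} .
\]
Thus $K_t$ propagates the position density when the initial velocity is
Maxwellian. The family $K_t$ is not a semigroup.

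We call $h\in\Dom(\A)$ a \emph{corrector} if $\A h$ does not depend on $v$.
A corrector is determined by $\Pi h$ (Lemma~\ref{lem:H}), so that we may
define the \emph{reduced operator} $H$ on $L^2(\mu_0)$ by
\begin{equation}\label{eq:H}
 \Dom(H)=\{\Pi h:\ h\text{ is a corrector}\},\qquad H\,\Pi h=-\A h .
\end{equation}
Formally $H=\Pi\A Q(Q\A Q)^{-1}Q\A\Pi$. The condition $Q\A h=0$ plays the
role of the cell problem of homogenization, although no periodicity and no
small parameter are present.

\begin{theorem}[Reversible reduction]\label{thm:main}
There is an absolute constant $C$ such that the following holds for all
$d,\gamma,\sigma$ and all $L\in C^\infty(\R^d)$. The operator $H$ is
selfadjoint and nonnegative, and for every $t>0$
\begin{align}
 \nm{P_t-e^{-tH}\Pi}&\le C(\gamma t)^{-1/2},\label{eq:full}\\
 \nm{K_t-e^{-tH}}&\le C(\gamma t)^{-1}.\label{eq:marginal}
\end{align}
For every $\tau>0$ the operator $K_\tau$ is selfadjoint and sub-Markovian,
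and
\begin{equation}\label{eq:CK}
 \sup_{n\ge1}\nm{K_{n\tau}-K_\tau^n}\le C(\gamma\tau)^{-1}.
\end{equation}
\end{theorem}

The constants of \cite{Sun} necessarily depend on the potential. The
constant here depends neither on the potential nor on the dimension, and the
errors do not accumulate over the relaxation time, however long that time is.

\begin{remark}[Two consequences]
Let $\mathsf N$ be the orthogonal projection onto the constants if $\mu$ is
finite, and $\mathsf N=0$ otherwise. Let $\lambda_H$ be the bottom of the
spectrum of $H$ on $\ker\mathsf N\cap L^2(\mu_0)$. By \eqref{eq:full},
\[
 \big|\,\nm{P_t-\mathsf N}-e^{-\lambda_Ht}\big|\le C(\gamma t)^{-1/2}.
\]
Hence, for every potential, $P_t$ converges exponentially in operator norm if
and only if $\lambda_H>0$.

The comparison \eqref{eq:CK} also extends to several observation times. If
$g_1,\dots,g_{m-1}$ are functions of $x$ bounded by one and $n_i\ge1$, then
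\[
 \nm{\Pi P_{n_1\tau}g_1P_{n_2\tau}\cdots g_{m-1}P_{n_m\tau}\Pi
 -K_\tau^{n_1}g_1\cdots g_{m-1}K_\tau^{n_m}\Pi}\le Cm(\gamma\tau)^{-1}.
\]
Indeed each $g_i$ commutes with $Q$, so inserting $\Pi$ next to it costs at
most $\nm{P_\tau Q}\nm{QP_\tau}\le C(\gamma\tau)^{-1}$.
\end{remark}

We turn to the second question. Write $\zeta=(x,v)$ and
$\check\zeta=(x,-v)$. The semigroup has a smooth positive kernel
$p_t(\zeta,\zeta')$ with respect to $\mu$ (Proposition~\ref{prop:kernel}).
Let $\Cp$ be the set of nonzero nonnegative functions in $\Cc$. The dynamics
is \emph{recurrent} if $\int_0^\infty\ip{P_tf}f\dd t=\infty$ for one, and
then every, $f\in\Cp$. We also set
$\lambda_0=-\lim_{t\to\infty}t^{-1}\log\nm{P_t}$.

\begin{theorem}[Strong ratio limit theorem]\label{thm:ratio}
Let $L\in C^\infty(\R^d)$ and $\zeta_0,\zeta_0'\in\R^{2d}$. The following
limits hold as $t\to\infty$, locally uniformly in
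$(s,\zeta,\zeta')\in\R\times\R^{4d}$ together with all derivatives.
\begin{enumerate}
\item If the dynamics is recurrent, then
\begin{equation}\label{eq:ratio}
 \frac{p_{t+s}(\zeta,\zeta')}{p_t(\zeta_0,\zeta_0')}\longrightarrow1 .
\end{equation}
\item More generally, if $\lambda_0<\gamma/2$, then
$p_{t+s}(\zeta,\zeta')/p_t(\zeta,\zeta')\to e^{-\lambda_0s}$, and the
equation $\A\phi=-\lambda_0\phi$ has a smooth positive solution. If this
solution is unique up to a constant factor, then
\[
 \frac{p_{t+s}(\zeta,\zeta')}{p_t(\zeta_0,\zeta_0')}\longrightarrow
 e^{-\lambda_0s}\,
 \frac{\phi(\zeta)\,\phi(\check\zeta')}{\phi(\zeta_0)\,\phi(\check\zeta_0')} .
\]
\end{enumerate}
\end{theorem}

By \eqref{eq:ratio}, a recurrent dynamics started from a compactly supported
density, and conditioned to be in a compact set $B$ of positive measure at
time $t$, converges in law to $\mu(\,\cdot\mid B)$.

The next result makes the hypothesis of recurrence easy to check. Let
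$\So=-\sigma\Delta+\nabla L\cdot\nabla$ be minus the overdamped generator.
It is essentially selfadjoint on $C_c^\infty(\R^d)\subset L^2(\mu_0)$, and
the overdamped dynamics is recurrent when $\mu_0(\{|x|\le r\})=O(r^2)$; see
\cite[Chapter~11]{Grigoryan} for both facts. For real $f\in L^2(\mu)$ put
$G_\lambda(f)=\int_0^\infty e^{-\lambda t}\ip{P_tf}f\dd t\ge0$.

\begin{theorem}[Green function and recurrence]\label{thm:green}
Let $L\in C^\infty(\R^d)$.
\begin{enumerate}
\item For real $f\in L^2(\mu)$ and $0<\lambda\le\gamma/8$, with an absolute
constant $C$,
\[
 \big|G_\lambda(f)^{1/2}-\nm{(\lambda+H)^{-1/2}\Pi f}\big|
 \le C\gamma^{-1/2}\nm f .
\]
\item In the sense of forms $H\le\gamma^{-1}\So$, and the underdamped
dynamics is recurrent whenever the overdamped one is. In particular
\eqref{eq:ratio} holds if $\mu_0(\{|x|\le r\})=O(r^2)$, for example if
$d\le2$ and $L$ is bounded from below.
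\item Under \eqref{eq:WH} one also has $H\ge c\,\So(1+\So)^{-1}$ with
$c=c(\gamma,\sigma,C_L)>0$. The two dynamics are then recurrent for the same
potentials, and in the recurrent case
$G_\lambda(f)\asymp\ip{(\lambda+\So)^{-1}\Pi f}{\Pi f}$ as $\lambda\to0$,
for $f\in\Cp$.
\end{enumerate}
\end{theorem}

When the decay is slower than $1/t$, the two main theorems combine into an
exact asymptotic formula for the kernel.

\begin{corollary}[Local limit theorem]\label{cor:LLT}
Let $L\in C^\infty(\R^d)$, and let $0\le g\in C_c^\infty(\R^d)$ with
$\int g\dd\mu_0=1$. If $t\ip{e^{-tH}g}g\to\infty$, then
$p_t(\zeta,\zeta')\sim\ip{e^{-tH}g}g$ locally uniformly in $(\zeta,\zeta')$.
\end{corollary}

Finally, no other choice of reduced semigroup improves
Theorem~\ref{thm:main}.

\begin{theorem}[Optimality of the exponents]\label{thm:sharp}
Let $L=0$, and let $U_t$ be any contraction semigroup on $L^2(\mu_0)$. There
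is an absolute constant $c>0$ such that, for $\gamma t\ge1$,
\[
 \nm{P_t-U_t\Pi}\ge\frac c{\sqrt{\gamma t}},\qquad
 \nm{K_{2t}-U_{2t}}+2\nm{K_t-U_t}\ge\nm{K_{2t}-K_t^2}\ge\frac c{\gamma t}.
\]
\end{theorem}

\begin{remark}[Scope]
We do not claim that $H$ is local or that $e^{-tH}$ preserves positivity;
the Markovian approximation is the one in \eqref{eq:CK}. We also prove no
convergence of the spatial ratios when there are several independent
positive solutions. Without a hypothesis of this kind the analogous
statement fails even for reversible chains \cite{Kozma}.
\end{remark}

\subsection{Related literature}

\paragraph{Elimination of the velocity.}
The classical reduction of \eqref{eq:SDE} to the position variable is the
limit $\gamma\to\infty$, which leads to $\gamma^{-1}\So$; see \cite{Wang26}
for a recent spectral treatment. At fixed friction this is not the right
operator, since already in a periodic potential the two dynamics have
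different diffusivities \cite{HP}. The operator $H$ is the zero-frequency
memory operator of Mori's formalism \cite{Mori}. It appears as a Schur
complement in the resolvent estimates of Bernard, Fathi, Levitt and Stoltz
\cite{BFLS}, which assume a Poincar\'e inequality and bounds on the Hessian.
Bittracher, Hartmann, Junge and Koltai \cite{BHJK} argue heuristically that
$K_{n\tau}\approx K_\tau^n$ once $\tau$ exceeds the velocity relaxation time.
Estimate \eqref{eq:CK} proves this, with the sharp error. Our passage from a
resolvent comparison to a semigroup comparison is the usual one in
operator-norm homogenization; compare \cite{Suslina}. The inequality
$H\le\gamma^{-1}\So$ is an operator version of the upper bound on the
diffusivity in \cite{HP}. The lower bound in Theorem~\ref{thm:green}(iii) is
the computation of Dolbeault, Mouhot and Schmeiser \cite{DMS}.

\paragraph{Ratio limits and infinite Gibbs measures.}
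The strong ratio limit property holds for aperiodic recurrent reversible
chains \cite{Orey}, but not for general recurrent chains. For heat kernels it
was conjectured by Davies \cite{Davies}, and it is known for selfadjoint
operators with a unique positive solution \cite{ABJ}. Pinchover \cite{Pin}
raised the same question without selfadjointness, and showed in the elliptic
case that it reduces to the limit of $p_{t+s}/p_t$. We follow his compactness
scheme. What has to be supplied is that limit, which in the selfadjoint case
comes from the log-convexity of the kernel on the diagonal.

The local emergence of a non-normalizable Gibbs state is studied for
overdamped motion in \cite{AKB}. For the kinetic equation, the closest
results that we know are the expansions of Wang \cite{Wang}, Novak and Wang
\cite{NW}, and Pan, Wang and Zhu \cite{PWZ}. They concern potentials which
decay sufficiently fast at infinity, in dimensions $d\ne2$, and they also
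give the explicit time factor. Theorem~\ref{thm:ratio} needs no condition at
infinity beyond recurrence, and it includes $d=2$.

\paragraph{The velocity-reversal pairing.}
H\'erau, Hitrik and Sj\"ostrand \cite{HHS} used the indefinite pairing defined
by the velocity reversal to prove that small semiclassical eigenvalues are
real. The resolvent bound for arbitrary potentials, from which we start, is
due to Sun \cite{Sun}. Proposition~\ref{prop:split} below is an instance of
the local spectral function of an operator in a Krein space
\cite{LMM,LLMT}. We use it as a tool, and we prove it directly because we
need constants independent of the operator.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls the properties of $\A$ and constructs $H$.
Theorems~\ref{thm:main} and~\ref{thm:ratio} are proved in
Sections~\ref{sec:main} and~\ref{sec:ratio}. Section~\ref{sec:green} proves
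Theorem~\ref{thm:green} and Corollary~\ref{cor:LLT}, and
Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.
Appendix~\ref{apx} verifies the standard facts about the kernel.

\paragraph{Notation.}
The inner product of $L^2(\mu)$ is $\ip\cdot\cdot$, linear in its first
argument, and $\nm\cdot$ stands for both the norm and the operator norm.
Unless a dependence is indicated, $C$ is an absolute constant.

\section{The generator, velocity reversal, and the reduced operator}
\label{sec:prelim}

The change of variable $x'=\gamma x$ turns $\gamma^{-1}\A$ into the generator
with friction one and potential $L(x'/\gamma)$. \emph{We therefore take
$\gamma=1$ from now on}, and we write $T=-\A$. Let
$(\J h)(\zeta)=h(\check\zeta)$ and
\[
 [f,g]=\ip{\J f}g .
\]
The following facts hold for every smooth potential; see
\cite[Proposition~5.5]{HN} and \cite[Propositions~2.1 and~2.2]{Sun}.

\begin{proposition}\label{prop:known}
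The closure of $T$ on $\Cc$ is maximal accretive. Its domain consists of the
$h\in L^2(\mu)$ whose distributional image $Th$ is in $L^2(\mu)$. Moreover
$T^*=\J T\J$, and $\Ree\ip{Th}h=\sigma\nm{\nabla_vh}^2$ for $h\in\Dom(T)$.
\end{proposition}

Thus $T$ and $P_t=e^{-tT}$ are symmetric for $[\cdot,\cdot]$. We also have
$\J\Pi=\Pi\J=\Pi$. Together with the Gaussian Poincar\'e inequality in $v$,
this gives
\begin{equation}\label{eq:basic}
 \nm{Qh}^2\le\Ree\ip{Th}h\quad(h\in\Dom(T)),\qquad
 [h,h]\ge\nm h^2-2\nm{Qh}^2\quad(h\in L^2(\mu)).
\end{equation}
The bounds of Theorem~\ref{thm:main} use only these properties and maximal
accretivity. This is why the constants are absolute.

\begin{lemma}[The reduced operator]\label{lem:H}
Formula \eqref{eq:H} defines a nonnegative selfadjoint operator. If $h$ is a
corrector and $g=\Pi h$, then
\begin{equation}\label{eq:corr}
 \nm{Qh}^2\le\ip{Hg}g .
\end{equation}
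\end{lemma}
\begin{proof}
For a corrector $h$ we have $Th\in L^2(\mu_0)$, so
$\nm{Qh}^2\le\Ree\ip{Th}h=\Ree\ip{Th}{\Pi h}$. In particular $\Pi h=0$
implies $h=0$, and $H$ is well defined. For two correctors,
\[
 \ip{H\Pi h}{\Pi h'}=[Th,h']=[h,Th']=\ip{\Pi h}{H\Pi h'} .
\]
Hence $H$ is symmetric and \eqref{eq:corr} holds. By \eqref{eq:basic} the
bounded perturbation $T-Q$ of $T$ is accretive, and so maximal accretive.
Therefore $T+\Pi=(T-Q)+I$ is invertible. For $g\in L^2(\mu_0)$ the function
$h=(T+\Pi)^{-1}g$ is a corrector with $(H+1)\Pi h=g$. A symmetric operator
for which $H+1$ is onto is densely defined and selfadjoint.
\end{proof}

The remaining preliminaries are proved in Appendix~\ref{apx}. We consider the
pair of equations
\begin{equation}\label{eq:pair}
 \partial_tq=\A_\zeta q=\A^*_{\zeta'}q,\qquad \A^*=\Lham+\LFD,
\end{equation}
for a function $q(t,\zeta,\zeta')$ on the product of an open interval with
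$\R^{4d}$.

\begin{proposition}[Positivity and the kernel]\label{prop:kernel}
\leavevmode
\begin{enumerate}
\item Let $\lambda>0$, let $w>0$ be smooth, and let $f\in L^2(\mu)$ be real
with $f\le(\lambda-\A)w$. Then $(\lambda-\A)^{-1}f\le w$. In particular
$P_t$ is sub-Markovian.
\item A family of solutions of \eqref{eq:pair} which is bounded in
$L^1_{\rm loc}$ is relatively compact in $C^\infty_{\rm loc}$. A nonnegative
solution which vanishes at one point vanishes at all earlier times.
\item For $f\in\Cc$ and $t>0$ we have
$P_tf(\zeta)=\int p_t(\zeta,\zeta')f(\zeta')\dd\mu(\zeta')$, where $p$ is a
smooth positive solution of \eqref{eq:pair} with
$p_t(\zeta,\zeta')=p_t(\check\zeta',\check\zeta)$.
\end{enumerate}
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first separate the slow part of $P_t$ from a part which decays
exponentially. We then compare the slow part with $H$ through the resolvent
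$R(z)=(T-z)^{-1}$.

\subsection{The resolvent bound and the slow subspace}

The first estimate in the next lemma is the one in
\cite[Proposition~3.1 and its proof]{Sun}. The second says that the same
computation also yields a sign.

\begin{lemma}\label{lem:res}
Let $z=\alpha+i\beta$ with $\alpha<1/2$ and $\beta\ne0$. Then $z\in\rho(T)$
and
\begin{equation}\label{eq:res}
 \nm{R(z)}\le\frac{2+|\beta|^{-1}}{1-2\alpha},\qquad
 \frac{\Imm[R(z)f,f]}\beta\ge-\frac{\nm f^2}{1-2\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
Let $h\in\Dom(T)$ and $f=(T-z)h$. By \eqref{eq:basic},
\begin{equation}\label{eq:Qh}
 \nm{Qh}^2\le\alpha\nm h^2+\nm f\nm h,
\end{equation}
and hence
\[
 [h,h]\ge(1-2\alpha)\nm h^2-2\nm f\nm h\ge-\frac{\nm f^2}{1-2\alpha}.
\]
Since $[Th,h]$ is real, $\Imm[h,f]=\beta[h,h]$. This gives the second
estimate. It also gives $[h,h]\le|\beta|^{-1}\nm f\nm h$, and so
$(1-2\alpha)\nm h\le(2+|\beta|^{-1})\nm f$. This a priori bound is locally
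uniform on the connected sets $\{\alpha<1/2,\ \pm\beta>0\}$, both of which
meet $\rho(T)$. By a Neumann series they are contained in $\rho(T)$.
\end{proof}

\begin{proposition}[Slow subspace]\label{prop:split}
Let $0<\kappa<1/2$. There is a projection $E$, symmetric for $[\cdot,\cdot]$
and commuting with $P_t$, such that, with $C_\kappa$ depending only on
$\kappa$:
\begin{enumerate}
\item $\nm E\le C_\kappa$ and $\nm{P_t(I-E)}\le C_\kappa e^{-\kappa t}$;
\item on the range $\M$ of $E$ we have
$C_\kappa^{-1}\nm h^2\le[h,h]\le\nm h^2$;
\item $\M\subset\Dom(T)$, and $T_0=T|_\M$ is selfadjoint on the Hilbert space
$(\M,[\cdot,\cdot])$, with spectrum in $[0,\kappa]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose equally spaced numbers $\kappa<\kappa'<b<b'<1/2$. The constants in
this proof depend only on $\kappa$.

\emph{Step 1: a positive measure.} Let $F(z)=[R(z)f,f]$, so that
$F(\bar z)=\overline{F(z)}$. The map $w=-(b'-z)^2$ sends the quadrant
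$\{\Ree z<b',\ \Imm z>0\}$ conformally onto the upper half-plane. By
\eqref{eq:res}, the function $F(z)+z\nm f^2/(1-2b')$ has nonnegative
imaginary part on this quadrant. The Herglotz--Nevanlinna theorem gives a
unique representation
\[
 F(z)+\frac{z\nm f^2}{1-2b'}
 =c_0+c_1w+\int_\R\Big(\frac1{s-w}-\frac s{1+s^2}\Big)\dd m(s)
\]
with $c_0\in\R$, $c_1\ge0$ and $m\ge0$. Evaluation at $w=i$ shows that
$|c_0|+c_1+\int(1+s^2)^{-1}\dd m\le C\nm f^2$. Since $F$ is holomorphic in
$\Ree z<0$ and real on $(-\infty,0)$, the measure $m$ is carried by
$[-b'^2,\infty)$. For $s=-(b'-\lambda)^2$ with $0\le\lambda\le b$ we have
\[
 \frac1{s-w}=\frac1{2(b'-\lambda)}
 \Big(\frac1{\lambda-z}-\frac1{2b'-\lambda-z}\Big).
\]
Transport the corresponding part of $m$ to the variable $\lambda$ and divide
it by $2(b'-\lambda)$. We obtain a positive measure $\nu_f$ on $[0,b]$, of
mass at most $C\nm f^2$, such that
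\[
 F(z)=\int\frac{\dd\nu_f(\lambda)}{\lambda-z}+F_1(z).
\]
Here $F_1$ is holomorphic in $\Ree z<b$, and on each fixed compact subset of
this half-plane it is bounded by a constant times $\nm f^2$. By uniqueness of
the representation, $\nu_f$ is quadratic in $f$. We denote its polarization
by $\nu_{f,g}$.

\emph{Step 2: the remainder.} The function
$r(t)=[P_tf,f]-\int e^{-\lambda t}\dd\nu_f$ is continuous and bounded by
$C\nm f^2$. For $\Ree z<0$,
\[
 \int_0^\infty te^{zt}r(t)\dd t=F_1'(z)
 =[R(z)f,R(\bar z)f]-\int\frac{\dd\nu_f(\lambda)}{(\lambda-z)^2}.
\]
For $-1\le\alpha\le\kappa'$ and $|\beta|\ge1$, the resolvent identity and
\eqref{eq:res} give $\nm{R(\alpha+i\beta)f}\le C\nm{R(-1+i\beta)f}$. The last
norm tends to zero as $|\beta|\to\infty$, by the Riemann--Lebesgue lemma. By
Plancherel's theorem its square has integral at most $\pi\nm f^2$. For
$|\beta|\le1$ we use Step~1 and Cauchy's estimate. It follows that
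$\int|F_1'(\alpha+i\beta)|\dd\beta\le C\nm f^2$ for these $\alpha$.

We may therefore invert the Laplace transform on the line $\Ree z=-1$ and
move this line to $\Ree z=\kappa'$. This gives
$t|r(t)|\le Ce^{-\kappa't}\nm f^2$. Since $r$ is bounded, polarization yields
\begin{equation}\label{eq:expansion}
 \Big|[P_tf,g]-\int e^{-\lambda t}\dd\nu_{f,g}\Big|
 \le Ce^{-\kappa't}\nm f\nm g,\qquad t\ge0 .
\end{equation}

\emph{Step 3: the projection.} Define $E$ by $[Ef,g]=\nu_{f,g}([0,\kappa])$.
It is bounded by $C$ and symmetric for $[\cdot,\cdot]$, and $[Ef,f]\ge0$.

We use the following uniqueness principle. If a complex measure on $[0,b]$
has a Laplace transform which is $O(e^{-\kappa't})$, then it vanishes on
$[0,\kappa]$. Indeed, its Stieltjes transform extends holomorphically to
$\Ree z<\kappa'$, and the Stieltjes inversion formula applies.

Applied to $[P_tP_sf,g]=[P_{t+s}f,g]=[P_tf,P_sg]$ and \eqref{eq:expansion},
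this principle gives $\nu_{P_sf,g}=e^{-\lambda s}\nu_{f,g}=\nu_{f,P_sg}$ on
$[0,\kappa]$. Hence
\begin{equation}\label{eq:PE}
 [EP_sf,g]=[P_sEf,g]=\int_{[0,\kappa]}e^{-\lambda s}\dd\nu_{f,g}.
\end{equation}
Comparing \eqref{eq:PE} with \eqref{eq:expansion} for $Ef$, we find
$\nu_{Ef,g}=\nu_{f,g}$ on $[0,\kappa]$. Thus $E^2=E$. Subtracting
\eqref{eq:PE} from \eqref{eq:expansion} proves (i).

For $h\in\M$, the Cauchy--Schwarz inequality for the nonnegative form
$[E\,\cdot,\cdot]$ gives
\[
 \nm h^2=[Eh,\J h]\le[h,h]^{1/2}\,\nm E^{1/2}\nm h ,
\]
which proves (ii). On $(\M,[\cdot,\cdot])$ the operators $P_t$ form a
strongly continuous selfadjoint semigroup, and
$e^{-\kappa t}\le P_t\le1$ by \eqref{eq:PE}. This proves (iii).
\end{proof}

\subsection{Comparison of the resolvents}

Let $\Sigma=\{z\ne0:\Ree z\le|\Imm z|\}$. Every $z\in\Sigma$ is at distance
at least $|z|/\sqrt2$ from $[0,\infty)$.

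\begin{proposition}\label{prop:compare}
For $z\in\Sigma$ with $|z|\le1/8$ we have
$\nm{\Pi R(z)-(H-z)^{-1}}\le C$ on $L^2(\mu_0)$.
\end{proposition}
\begin{proof}
We have $\nm{R(z)}\le C/|z|$. This follows from \eqref{eq:res} if
$|\Imm z|\ge|z|/\sqrt2$, and from accretivity otherwise, because then
$\Ree z\le-|z|/\sqrt2$. Let $f,g\in L^2(\mu_0)$ and $h=R(z)f$. Put
$u=(H-\bar z)^{-1}g$, and let $k$ be the corrector with $\Pi k=u$, so that
$Tk=g+\bar zu$. By \eqref{eq:Qh}, \eqref{eq:corr} and the spectral theorem,
\[
 \nm{Qh}^2\le C|z|^{-1}\nm f^2,\qquad
 \nm{Qk}^2\le\ip{Hu}u\le C|z|^{-1}\nm g^2 .
\]
The two sides of the identity $[Th,k]=[h,Tk]$ are
\[
 [Th,k]=\ip fu+z\ip{\Pi h}u+z[Qh,Qk],\qquad
 [h,Tk]=\ip{\Pi h}g+z\ip{\Pi h}u .
\]
Therefore
\[
 \ip{\Pi R(z)f-(H-z)^{-1}f}g=z\,[Qh,Qk],
\]
and the right-hand side is at most $C\nm f\nm g$ in absolute value.
\end{proof}

\subsection{Conclusion of the proof}

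We use Proposition~\ref{prop:split} with $\kappa=1/4$. All three estimates
are trivial for times at most one, so we assume $t,\tau\ge1$.

\textbf{The position marginal.} For $z\in\Sigma$ with $|z|\le1/8$,
\[
 R(z)=(T_0-z)^{-1}E+\int_0^\infty e^{zt}P_t(I-E)\dd t,
\]
and the last term is bounded by $C$. By Proposition~\ref{prop:compare}, the
operator $D(z)=\Pi(T_0-z)^{-1}E-(H-z)^{-1}$ on $L^2(\mu_0)$ is then bounded
by $C$ for these $z$. On the rest of $\Sigma$ both of its terms are bounded
by $C/|z|\le8C$, because $T_0$ and $H$ are selfadjoint and nonnegative.

Let $\Gamma\subset\Sigma$ be the boundary of the union of the sector
$\{|\arg z|<\pi/4\}$ and the disc $\{|z|<1/t\}$. Cauchy's formula for the two
semigroups gives
\[
 \nm{\Pi e^{-tT_0}E-e^{-tH}}
 \le\frac1{2\pi}\int_\Gamma|e^{-tz}|\,\nm{D(z)}\,|\dd z|\le\frac Ct .
\]
Since $\nm{P_t(I-E)}\le Ce^{-t/4}$, this proves \eqref{eq:marginal}.

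\textbf{The full semigroup.} By \eqref{eq:basic} and the spectral theorem on
$\M$,
\[
 \nm{QP_tEh}^2\le\nm{T_0e^{-tT_0}Eh}\,\nm{e^{-tT_0}Eh}\le Ct^{-1}\nm h^2 .
\]
Adding the fast part, and using $(P_tQ)^*=\J QP_t\J$, we get
\begin{equation}\label{eq:QP}
 \nm{P_tQ}=\nm{QP_t}\le Ct^{-1/2},\qquad t>0.
\end{equation}
Now \eqref{eq:full} follows from
$P_t-e^{-tH}\Pi=QP_t+\Pi P_tQ+(K_t-e^{-tH})\Pi$.

\textbf{The sampled chain.} The operator $K_\tau$ is selfadjoint because
$P_\tau^*=\J P_\tau\J$, and sub-Markovian by
Proposition~\ref{prop:kernel}(i). We first show that
\begin{equation}\label{eq:loss}
 \nm{QP_\tau u}^2\le\frac C\tau\big(\nm u^2-\nm{K_\tau u}^2\big),
 \qquad u\in L^2(\mu_0).
\end{equation}
Put $\delta=\nm u^2-\nm{P_\tau u}^2$, which is at most the bracket in
\eqref{eq:loss}. By \eqref{eq:basic},
$2\int_0^\tau\nm{QP_su}^2\dd s\le\delta$. For $0\le s\le\tau/4$ we have
$\ip{P_{2s}u}u=[P_su,P_su]$, and therefore
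\[
 \nm{P_{2s}u-u}^2\le2\nm u^2-2[P_su,P_su]\le2\delta+4\nm{QP_su}^2 .
\]
Write $QP_\tau u=QP_{\tau-2s}u+QP_{\tau-2s}(P_{2s}u-u)$ and apply
\eqref{eq:QP} to the second term:
\[
 \nm{QP_\tau u}^2\le2\nm{QP_{\tau-2s}u}^2
 +\frac C\tau\big(\delta+\nm{QP_su}^2\big).
\]
Averaging over $s\in[0,\tau/4]$ proves \eqref{eq:loss}.

Since $K_\tau$ is a selfadjoint contraction, \eqref{eq:loss} implies
\[
 \nm{K_\tau^{j-1}\Pi P_\tau Q}^2=\nm{QP_\tau K_\tau^{j-1}}^2
 \le\frac C\tau\max_{0\le r\le1}r^{j-1}(1-r)\le\frac C{\tau j}.
\]
Finally we use the telescoping identity
\[
 K_{n\tau}-K_\tau^n
 =\sum_{j=1}^{n-1}\big(K_\tau^{j-1}\Pi P_\tau Q\big)\big(QP_{(n-j)\tau}\big)
 \qquad\text{on }L^2(\mu_0).
\]
By the last bound and \eqref{eq:QP}, its norm is at most
$C\tau^{-1}\sum_{j=1}^{n-1}(j(n-j))^{-1/2}\le C\pi/\tau$. This is
\eqref{eq:CK}, and Theorem~\ref{thm:main} is proved. \qed

\section{Proof of Theorem~\ref{thm:ratio}}\label{sec:ratio}

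For $f\in\Cp$ and $t>0$ put $a_f(t)=[P_tf,f]$, which is positive. The
functions $P_1f$ and $P_1^*f$ are continuous and strictly positive, so that
every $g\in\Cc$ is dominated by a multiple of each of them. Since $P_t$ and
$\J$ preserve positivity, there is a constant $c_{f,g}$ such that
\begin{equation}\label{eq:dom}
 |[P_tg,g]|\le c_{f,g}\,a_f(t+2),\qquad
 |\ip{P_tg}g|\le c_{f,g}\ip{P_{t+2}f}f,\qquad t\ge0 .
\end{equation}
The second inequality shows that the definition of recurrence does not depend
on $f$.

\subsection{The limit of the time shifts}

\begin{lemma}\label{lem:shift}
If $\lambda_0<1/2$ and $f\in\Cp$, then $a_f(t+s)/a_f(t)\to e^{-\lambda_0s}$
as $t\to\infty$, locally uniformly in $s\in\R$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:split} with $\lambda_0<\kappa<1/2$. Since the
fast part is $O(e^{-\kappa t})$, we have $\M\ne\{0\}$, and $\lambda_0$ is the
bottom of the spectrum of $T_0$. Let $m_g$ be the spectral measure of $T_0$
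at the vector $Eg$. It is positive and carried by $[\lambda_0,\kappa]$, and
\begin{equation}\label{eq:laplace}
 [P_tg,g]=\int e^{-\lambda t}\dd m_g(\lambda)+O(e^{-\kappa t}).
\end{equation}

We claim that $\lambda_0$ belongs to the support of $m_f$. Otherwise
$a_f(t)=O(e^{-\lambda_1t})$ for some $\lambda_1\in(\lambda_0,\kappa]$. By
\eqref{eq:dom} and \eqref{eq:laplace} the same bound holds for
$\int e^{-\lambda t}\dd m_g$, for every $g\in\Cc$. As $m_g$ is positive, it
then gives no mass to $[\lambda_0,\lambda_1)$. The vectors $Eg$ are dense in
$\M$, so $T_0$ has no spectrum in this interval, which is a contradiction.

It follows that $\int e^{-\lambda t}\dd m_f\ge
c_\varepsilon e^{-(\lambda_0+\varepsilon)t}$ with $c_\varepsilon>0$, for every
$\varepsilon>0$. Hence the remainder in \eqref{eq:laplace} is negligible for
$g=f$. Moreover the probability measures proportional to
$e^{-\lambda t}m_f$ converge weakly to the unit mass at $\lambda_0$.
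Integrating $e^{-\lambda s}$ against them proves the lemma.
\end{proof}

\subsection{Conclusion of the proof}

\textbf{Part (ii).} Fix $f\in\Cp$ and set
$q_t(s,\zeta,\zeta')=p_{t+s}(\zeta,\zeta')/a_f(t)$. For $g\in\Cp$,
\[
 \iint q_t(s,\zeta,\zeta')\,g(\check\zeta)g(\zeta')\dd\mu\dd\mu
 =\frac{a_g(t+s)}{a_f(t)}\le c_{f,g}\frac{a_f(t+s+2)}{a_f(t)} .
\]
By Lemma~\ref{lem:shift}, the nonnegative solutions $q_t$ of \eqref{eq:pair}
are bounded in $L^1_{\rm loc}$ as $t\to\infty$. By
Proposition~\ref{prop:kernel}(ii), every sequence of times tending to
infinity has a subsequence $t_n$ along which they converge in
$C^\infty_{\rm loc}(\R\times\R^{4d})$ to a nonnegative solution $q$.

The bilinear form
\[
 B_s(g,g')=\iint q(s,\zeta,\zeta')\,g(\check\zeta)g'(\zeta')\dd\mu\dd\mu
\]
on real test functions is symmetric, by the symmetry of $p$, and
$B_0(f,f)=1$. Lemma~\ref{lem:shift}, applied to $g\in\Cp$, gives
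\[
 B_s(g,g)=\lim_{n\to\infty}
 \frac{a_g(t_n+s)}{a_g(t_n)}\,\frac{a_g(t_n)}{a_f(t_n)}
 =e^{-\lambda_0s}B_0(g,g).
\]
By polarization the same holds for $B_s(g,g')$ with $g,g'\in\Cp$. These
functions span the test functions, so
\[
 q(s,\zeta,\zeta')=e^{-\lambda_0s}k(\zeta,\zeta'),\qquad
 \A_\zeta k=-\lambda_0k,\qquad k(\zeta,\zeta')=k(\check\zeta',\check\zeta).
\]
The function $k$ is not identically zero, and so it is positive by
Proposition~\ref{prop:kernel}(ii). Thus $k(\cdot,\zeta')$ is a positive
solution of $\A\phi=-\lambda_0\phi$. Moreover
$p_{t+s}/p_t=q_t(s)/q_t(0)\to e^{-\lambda_0s}$ along the subsequence. This
limit does not depend on the subsequence, so it holds as $t\to\infty$.

If the positive solution $\phi$ is unique up to a factor, then
$k(\zeta,\zeta')=\phi(\zeta)\psi(\zeta')$ for some $\psi$. The symmetry of $k$
forces $\psi(\zeta')=c\,\phi(\check\zeta')$. Dividing by
$k(\zeta_0,\zeta_0')$ gives the asserted limit, which again does not depend on
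the subsequence.

\textbf{Part (i).} Recurrence excludes exponential decay, so $\lambda_0=0$.
By part (ii) it remains to show that every smooth $\phi>0$ with $\A\phi=0$ is
constant. The function $w=\phi/(1+\phi)$ satisfies $0<w<1$ and
\[
 -\A w=\frac{2\sigma|\nabla_v\phi|^2}{(1+\phi)^3}\ge0 .
\]
If the right-hand side is not identically zero, it dominates some $f\in\Cp$.
Proposition~\ref{prop:kernel}(i) then gives $(\lambda-\A)^{-1}f\le w\le1$ for
every $\lambda>0$. Hence $G_\lambda(f)\le\int f\dd\mu$, which contradicts
recurrence as $\lambda\to0$. Therefore $\nabla_v\phi=0$. The equation reduces
to $v\cdot\nabla_x\phi=0$ for all $v$, and $\phi$ is constant. \qed

\section{Proofs of Theorem~\ref{thm:green} and Corollary~\ref{cor:LLT}}
\label{sec:green}

\begin{proof}[Proof of Theorem~\ref{thm:green}]
\textbf{(i)} Put $R=(T+\lambda)^{-1}$, $g=\Pi f$ and
$G^H=\ip{(\lambda+H)^{-1}g}g$. By Proposition~\ref{prop:compare},
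$|G_\lambda(g)-G^H|\le C\nm f^2$. For real $u$, \eqref{eq:basic} gives
$\nm{QRu}^2\le\ip{Ru}u=G_\lambda(u)$. With $u=Qf$ this yields
$G_\lambda(Qf)\le\nm f^2$. With $u=g$ it bounds the two cross terms
$\ip{Rg}{Qf}$ and $\ip{RQf}g=\ip{\J Qf}{Rg}$ by $G_\lambda(g)^{1/2}\nm f$.
Altogether
\[
 |G_\lambda(f)-G^H|\le C\nm f\big(\nm f+(G^H)^{1/2}\big).
\]
The assertion follows by considering separately the cases $G^H\le\nm f^2$ and
$G^H>\nm f^2$.

\textbf{(ii)} Let $g\in L^2(\mu_0)$ and $u=(\lambda+H)^{-1}g$, and let $h$ be
the corrector with $\Pi h=u$. By Proposition~\ref{prop:known}, a function
$\varphi\in C_c^\infty(\R^d)$ belongs to $\Dom(T^*)$, with
$T^*\varphi=-v\cdot\nabla\varphi$. Hence
\[
 \ip g\varphi=\lambda\ip u\varphi-\ip{Qh}{v\cdot\nabla\varphi},\qquad
 \nm{v\cdot\nabla\varphi}^2=\ip{\So\varphi}\varphi .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:corr},
\[
 |\ip g\varphi|^2\le\ip{(\lambda+H)^{-1}g}g\,
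 \ip{(\lambda+\So)\varphi}\varphi .
\]
Optimizing over $\varphi$ gives $(\lambda+\So)^{-1}\le(\lambda+H)^{-1}$, that
is, $H\le\So$. Let $f\in\Cp$. If the overdamped dynamics is recurrent, then
$\ip{(\lambda+\So)^{-1}\Pi f}{\Pi f}\to\infty$ as $\lambda\to0$, and so
$G_\lambda(f)\to\infty$ by (i).

\textbf{(iii)} Here the constants depend on $\sigma$ and $C_L$. For
$\varphi\in C_c^\infty(\R^d)$, the function $\psi=v\cdot\nabla\varphi$ belongs
to $\Dom(T^*)$, and
\[
 T^*\psi=\So\varphi-r,\qquad
 r=v\cdot(\nabla^2\varphi)v-\sigma\Delta\varphi-\psi .
\]
We have $\Pi r=0$ and
$\nm r^2=2\sigma^2\nm{\nabla^2\varphi}^2+\sigma\nm{\nabla\varphi}^2$.
Bochner's identity reads
\[
 \nm{\So\varphi}^2=\sigma^2\nm{\nabla^2\varphi}^2
 +\sigma\ip{(\nabla^2L)\nabla\varphi}{\nabla\varphi}.
\]
By \eqref{eq:WH}, its last term is at most
$C(\nm{\nabla\varphi}+\nm{\nabla^2\varphi})\nm{\nabla\varphi}$ in absolute
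value. Young's inequality then gives $\nm r\le CN(\varphi)$, where
$N(\varphi)^2=\nm{\So\varphi}^2+\ip{\So\varphi}\varphi$.

Let $h$ be a corrector and $g=\Pi h$. Since $\Pi\psi=0$, we have
$\ip{Th}\psi=0$, and so
\[
 |\ip g{\So\varphi}|=|\ip{Qh}r|\le C\ip{Hg}g^{1/2}N(\varphi).
\]
By essential selfadjointness, the inequality between the outer terms extends
to $\varphi\in\Dom(\So)$. For $\varphi=(1+\So)^{-1}g$, both
$\ip g{\So\varphi}$ and $N(\varphi)^2$ equal $\ip{\So(1+\So)^{-1}g}g$. This
proves the lower bound on $H$. Together with (ii) it gives
\[
 (\lambda+\So)^{-1}\le(\lambda+H)^{-1}\le C\big(1+(\lambda+\So)^{-1}\big),
\]
and the remaining assertions follow from (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LLT}]
Write $a(t)=\ip{e^{-tH}g}g$. Choose $0\le\chi\in C_c^\infty(\R^d)$ with
Gaussian mean one, and put $f=g(x)\chi(v)$. Then $f\in\Cp$, $\Pi f=g$ and
$\int f\dd\mu=1$. By \eqref{eq:marginal}, $\ip{K_tg}g=a(t)+O(t^{-1})$. By
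\eqref{eq:basic} and \eqref{eq:QP},
\[
 \nm{P_{t/2}g}^2\le[P_{t/2}g,P_{t/2}g]+2\nm{QP_{t/2}g}^2=a(t)+O(t^{-1}).
\]
The cross terms $\ip{P_tg}{Qf}$ and $\ip{P_tQf}g=\ip{\J Qf}{P_tg}$ are at most
$\nm{QP_{t/2}}\nm{P_{t/2}g}\nm f$ in absolute value. Moreover
$\nm{QP_tQ}\le\nm{QP_{t/2}}\nm{P_{t/2}Q}\le C/t$. Hence
\[
 \ip{P_tf}f=a(t)+O\big(t^{-1}+(a(t)/t)^{1/2}\big)=a(t)\,(1+o(1)),
\]
because $ta(t)\to\infty$. In particular the dynamics is recurrent, and
\eqref{eq:ratio} gives $\ip{P_tf}f\sim p_t(\zeta,\zeta')$.
\end{proof}

\section{Sharpness: the free dynamics}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $L=0$ and a Maxwellian initial velocity, the displacement $X_t-X_0$ is a
centred Gaussian vector with covariance $2\sigma\ell(t)I$, where
$\ell(t)=t-1+e^{-t}$. Thus $K_t$ is the Fourier multiplier
$\exp(-\sigma\ell(t)|\xi|^2)$. We have
$\ell(2t)-2\ell(t)=(1-e^{-t})^2$ and $\ell(t)\le t$. Evaluating the
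multiplier of $K_t^2-K_{2t}$ at $\sigma|\xi|^2=1/t$ gives, for $t\ge1$,
\[
 \nm{K_t^2-K_{2t}}\ge e^{-2}\Big(1-e^{-(1-e^{-1})^2/t}\Big)\ge\frac ct .
\]
Since $U_{2t}=U_t^2$ and all operators are contractions, the left-hand side
is at most $\nm{K_{2t}-U_{2t}}+2\nm{K_t-U_t}$. Finally
$K_{2t}-K_t^2=(\Pi P_tQ)(QP_t)$ on $L^2(\mu_0)$, and $\nm{P_tQ}=\nm{QP_t}$.
Hence $\nm{P_t-U_t\Pi}\ge\nm{QP_t}\ge(c/t)^{1/2}$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:kernel}}\label{apx}

\textbf{(i)} Let $k=(\lambda-\A)^{-1}f$. Choose real $k_n\in\Cc$ with
$k_n\to k$ and $f_n=(\lambda-\A)k_n\to f$ in $L^2(\mu)$. The function
$\psi_n=(k_n-w)^+$ is Lipschitz, and it has compact support because $w>0$.
An integration by parts gives
$\int\psi_n\A(k_n-w)\dd\mu=-\sigma\nm{\nabla_v\psi_n}^2\le0$. Therefore
\[
 \lambda\nm{\psi_n}^2\le\int\psi_n(\lambda-\A)(k_n-w)\dd\mu
 \le\int\psi_n(f_n-f)\dd\mu .
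\]
So $\psi_n\to0$ in $L^2(\mu)$, and $k\le w$. Taking for $w$ an arbitrarily
small constant shows that the resolvent preserves positivity. Taking
$w=1/\lambda$ shows that $\lambda(\lambda-\A)^{-1}$ is sub-Markovian. Both
properties pass to $P_t=\lim_n(I-t\A/n)^{-n}$.

\textbf{(ii)} A solution of \eqref{eq:pair} is annihilated by
\[
 \A_\zeta+\A^*_{\zeta'}-2\partial_t=\sigma(\Delta_v+\Delta_{v'})+Y,
\]
where $Y$ is a smooth vector field with nonzero $\partial_t$ component. The
fields $\partial_{v_i}$ and $\partial_{v_i'}$, their brackets with $Y$, and
$Y$ itself span the tangent space at every point. By H\"ormander's theorem
\cite{Hormander}, every distributional solution is smooth. The solutions form
a closed subspace of $L^1_{\rm loc}$, and by the closed graph theorem its
inclusion into $C^\infty_{\rm loc}$ is continuous. Since bounded subsets of
$C^\infty_{\rm loc}$ are relatively compact, the first assertion follows.

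For the second we use the strong maximum principle of Bony
\cite[Section~3]{Bony}; see also \cite{SV}. If a smooth $u\ge0$ solves
$\sigma\Delta_vu+Y_0u=0$, where $Y_0$ is a smooth vector field, then its zero
set is invariant under translations in $v$ and under the forward flow of
$Y_0$. For the equation $\partial_tu=\A u$ we have
$Y_0=-\partial_t-v\cdot\nabla_x+(\nabla L-v)\cdot\nabla_v$.

Start from a zero $(t_0,x_0,v_0)$. Alternate short pieces of the flow with
resettings of the velocity to a fixed value $v$, and let the step tend to
zero. Since the zero set is closed, $u$ vanishes at $(t_0-s,x_0-sv)$ for
every admissible $s\ge0$ and all velocities. As $v$ is arbitrary, $u=0$ for
$t\le t_0$. The same holds for $\A^*$. Applying this first in $\zeta$ and
then in $\zeta'$ proves the assertion.

\textbf{(iii)} By the Schwartz kernel theorem, $(P_t)_{t>0}$ has a
distributional kernel $p$ with respect to $\mu$. It solves \eqref{eq:pair},
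because $\partial_tP_tf=\A P_tf=P_t\A f$ for $f\in\Cc$. It is therefore
smooth, and it is nonnegative by (i). If $p$ had a zero, (ii) would give
$P_t=0$ for small $t>0$, contradicting strong continuity. The symmetry of $p$
is the identity $P_t^*=\J P_t\J$. \qed

\begin{thebibliography}{99}\small

\bibitem{AKB}
E. Aghion, D.~A. Kessler, and E. Barkai.
\emph{Infinite ergodic theory meets Boltzmann statistics}.
arXiv:1912.08456.

\bibitem{ABJ}
J.-P. Anker, P. Bougerol, and T. Jeulin.
\emph{The infinite Brownian loop on a symmetric space}.
Rev. Mat. Iberoam. \textbf{18} (2002), 41--97.

\bibitem{BFLS}
E. Bernard, M. Fathi, A. Levitt, and G. Stoltz.
\emph{Hypocoercivity with Schur complements}.
Ann. H. Lebesgue \textbf{5} (2022), 523--557.

\bibitem{BHJK}
A. Bittracher, C. Hartmann, O. Junge, and P. Koltai.
\emph{Pseudo generators for under-resolved molecular dynamics}.
arXiv:1502.01191.

\bibitem{Bony}
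J.-M. Bony.
\emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du
probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}.
Ann. Inst. Fourier \textbf{19} (1969), 277--304.

\bibitem{CG}
F. Conrad and M. Grothaus.
\emph{Construction, ergodicity and rate of convergence of $N$-particle
Langevin dynamics with singular potentials}.
J. Evol. Equ. \textbf{10} (2010), 623--662.

\bibitem{Davies}
E.~B. Davies.
\emph{Non-Gaussian aspects of heat kernel behaviour}.
J. London Math. Soc. \textbf{55} (1997), 105--125.

\bibitem{DMS}
J. Dolbeault, C. Mouhot, and C. Schmeiser.
\emph{Hypocoercivity for linear kinetic equations conserving mass}.
Trans. Amer. Math. Soc. \textbf{367} (2015), 3807--3828.

\bibitem{FSW}
M. Fornasier, L. Sun, and R. Ward.
\emph{Large-time analysis of the Langevin dynamics for energies fulfilling
Polyak--{\L}ojasiewicz conditions}. arXiv:2510.24925.

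\bibitem{Grigoryan}
A. Grigor'yan.
\emph{Heat Kernel and Analysis on Manifolds}.
American Mathematical Society and International Press, 2009.

\bibitem{HP}
M. Hairer and G.~A. Pavliotis.
\emph{From ballistic to diffusive behavior in periodic potentials}.
J. Stat. Phys. \textbf{131} (2008), 175--202.

\bibitem{HN}
B. Helffer and F. Nier.
\emph{Hypoelliptic Estimates and Spectral Theory for Fokker--Planck Operators
and Witten Laplacians}. Lecture Notes in Math. 1862, Springer, 2005.

\bibitem{HHS}
F. H\'erau, M. Hitrik, and J. Sj\"ostrand.
\emph{Tunnel effect and symmetries for Kramers--Fokker--Planck type
operators}. J. Inst. Math. Jussieu \textbf{10} (2011), 567--634.

\bibitem{Hormander}
L. H\"ormander.
\emph{Hypoelliptic second order differential equations}.
Acta Math. \textbf{119} (1967), 147--171.

\bibitem{Kozma}
G. Kozma.
\emph{A graph counterexample to Davies' conjecture}.
Rev. Mat. Iberoam. \textbf{30} (2014), 1--12.

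\bibitem{LLMT}
H. Langer, M. Langer, A. Markus, and C. Tretter.
\emph{Spectrum of definite type of self-adjoint operators in Krein spaces}.
Linear Multilinear Algebra \textbf{53} (2005), 115--136.

\bibitem{LMM}
H. Langer, A. Markus, and V. Matsaev.
\emph{Locally definite operators in indefinite inner product spaces}.
Math. Ann. \textbf{308} (1997), 405--424.

\bibitem{Mori}
H. Mori.
\emph{Transport, collective motion, and Brownian motion}.
Progr. Theoret. Phys. \textbf{33} (1965), 423--455.

\bibitem{NW}
R. Novak and X.~P. Wang.
\emph{On the Kramers--Fokker--Planck equation with decreasing potentials in
dimension one}. J. Spectr. Theory \textbf{10} (2020).

\bibitem{Orey}
S. Orey.
\emph{Strong ratio limit property}.
Bull. Amer. Math. Soc. \textbf{67} (1961), 571--574.

\bibitem{PWZ}
X. Pan, X.~P. Wang, and L. Zhu.
\emph{The Kramers--Fokker--Planck equation with a decaying potential in
$\R^n$, $n\ge4$}. arXiv:2505.09270.

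\bibitem{Pin}
Y. Pinchover.
\emph{On Davies' conjecture and strong ratio limit properties for the heat
kernel}. arXiv:math/0504344.

\bibitem{SV}
D.~W. Stroock and S.~R.~S. Varadhan.
\emph{On the support of diffusion processes with applications to the strong
maximum principle}. Proc. Sixth Berkeley Symp., vol.~III (1972), 333--359.

\bibitem{Sun}
L. Sun.
\emph{Optimal long-time derivative estimates for underdamped Langevin
dynamics}. arXiv:2611.25961.

\bibitem{Suslina}
T.~A. Suslina.
\emph{On homogenization of periodic parabolic systems}.
Funct. Anal. Appl. \textbf{38} (2004), 309--312.

\bibitem{Wang}
X.~P. Wang.
\emph{Large-time asymptotics of solutions to the Kramers--Fokker--Planck
equation with a short-range potential}.
Comm. Math. Phys. \textbf{336} (2015), 1435--1471.

\bibitem{Wang26}
X.~P. Wang.
\emph{Eigenvalues and resonances of the Kramers--Fokker--Planck operator in
the large-friction limit}. arXiv:2611.26664.

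\end{thebibliography}
\end{document}
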